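# The modal logics of Σ₁- and Σ₂-conservativity over Peano arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1991 Ignatiev determined the modal logics of partial conservativity over PA at the higher levels of the arithmetical hierarchy, and asked for the logics of $\Sigma_1$- and $\Sigma_2$-conservativity. We prove that the first is undecidable. We characterize the second by an explicit class of finite frames and prove that it is decidable. Neither logic is finitely axiomatizable.

## 1. Introduction

Modal formulas are built from variables, $\bot$, Boolean connectives and a binary operator $\rhd$. Put $\Box A:=\neg A\rhd\bot$ and $\Diamond A:=\neg\Box\neg A$. Fix a class $\Gamma$ of sentences. A *realization* $*$ sends variables to arbitrary arithmetical sentences, commutes with the connectives, and satisfies
$$(A\rhd B)^*=\forall\gamma\in\Gamma\,\bigl(\mathrm{Pr}_{\sf PA}(B^*\to\gamma)\to\mathrm{Pr}_{\sf PA}(A^*\to\gamma)\bigr).$$
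Thus $A\rhd B$ says that ${\sf PA}+B$ is $\Gamma$-conservative over ${\sf PA}+A$, and $\Box$ is provability. The *logic of $\Gamma$-conservativity* is the set of $A$ such that ${\sf PA}\vdash A^*$ for every $*$. We write $\Lambda_n$ for this logic when $\Gamma=\Sigma_n$.

**Previous results.** For $\Gamma=\Pi_1$ the logic is ILM, by Berarducci [1], Shavrukov [15] and Hájek–Montagna [4]. Ignatiev [6] proved that it is SbCLM for $\Pi_2$, and SCL for $\Sigma_n$ and $\Pi_n$ with $n\ge3$. He posed the remaining cases, $\Lambda_1$ and $\Lambda_2$, as a problem. Okawa [13, §5.1] records it as open, and I know of no later solution of either case.

**New results.** A *structure* is a set $W$ with a family $\mathcal N(k)$ of subsets of $W$ for each $k\in W$. Given a valuation, put

> $k\Vdash A\rhd B$ iff every $Z\in\mathcal N(k)$ that contains a world forcing $A$ contains a world forcing $B$.

A *$\Sigma_2$-frame* is a finite structure partitioned into *clusters*. The clusters form a forest under an order $<$, each cluster carries a linear preorder $\preceq$, and the following hold.

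- **(F1)** The set $\bigcup\mathcal N(k)$ depends only on the cluster $K$ of $k$. Call it $V(K)$. Its worlds lie in clusters $>K$, and $K<K'$ implies $V(K')\subseteq V(K)$.
- **(F2)** Each $Z\in\mathcal N(k)$ lies in one cluster. If $y\in Z$, then $Z{\restriction}y:=\{z\in Z:z\preceq y\}\in\mathcal N(k)$.
- **(F3)** If $k\preceq k'$, then $\mathcal N(k)\subseteq\mathcal N(k')$.

**Theorem A.** From a two-counter machine $P$ one can compute a formula $\Phi_P$ such that, for $\Gamma=\Sigma_1$:

1. if $P$ halts from zero counters, then $\neg\Phi_P\in\Lambda_1$;
2. otherwise $\mathbb N\models\Phi_P^*$ for some realization.

Hence $\Lambda_1$ is undecidable, as is the set of formulas true under all realizations.

**Theorem B.** $\Lambda_2$ is the set of formulas valid on all $\Sigma_2$-frames. It is decidable.

**Theorem C.** Neither $\Lambda_1$ nor $\Lambda_2$ can be axiomatized by formulas with a bounded number of variables, using substitution, modus ponens, necessitation and replacement of equivalents.

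Theorem B answers Ignatiev's question for $\Sigma_2$. For $\Sigma_1$, Theorems A and C exclude a decision procedure, a finite axiomatization, and completeness for any r.e. class of finite frames or algebras. I do not determine whether $\Lambda_1$ is r.e.

**Method.** Kogure and Kurahashi [8] make a sentence partially conservative over two theories at once by combining simultaneous fixed points, relativized proof predicates and witness comparison. They build on Guaspari, Hájek, Lindström, Bennet and [9]; see [3, 10]. We run this technique inside Solovay constructions [16], so that it controls conservativity simultaneously at all worlds of a modal model. Theorem A also uses counter machines with errors. The budget argument for these adapts [11, 14, 2]. Such machines were applied to other modal logics in [5].

## 2. Tools

We also use $\Box,\Diamond,\rhd$ for their arithmetical counterparts. We use collection, provable $\Sigma_1$-completeness and the formalized Tarski biconditionals for partial truth predicates without comment. Every theorem has arbitrarily large proofs.

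Let $\mathrm{Clr}_n(\varphi,b)$ say: *every $\Sigma_n$ sentence $\sigma$ such that $\varphi\to\sigma$ has a proof $\le b$ is true.* This is a $\Sigma_n$ formula, and it becomes stronger as $b$ grows. It is essentially the formula $\forall y\le b\,\neg\mathrm{Prf}^{\Pi_n}(\neg\varphi,y)$ of [8].

**Lemma 1.** PA proves, for all sentences $\varphi$, numbers $b$ and $\Sigma_n$ sentences $\sigma$:

(a) $\Box(\varphi\to\mathrm{Clr}_n(\varphi,b))$;

(b) if $\varphi\to\sigma$ has a proof $\le b$, then $\Box(\mathrm{Clr}_n(\varphi,b)\to\sigma)$.

*Proof.* List the proofs $\le b$ inside the box and apply the Tarski biconditionals. ∎

The next lemma is a Rosser argument. Part (c) is a variant of Smoryński's theorem on the $\Sigma_1$-conservativity of consistency (see [8, §1]).

**Lemma 2.** Let $\Gamma=\Sigma_1$. For each sentence $\xi$ there is a $\Sigma_1$ formula $\rho$ such that PA proves, for all $\Sigma_1$ sentences $\sigma$ and all $\varphi$:

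(a) $\Box(\sigma\wedge\Diamond\xi\to\rho(\sigma))$;

(b) if $\Diamond\xi$ and $\sigma$ is false, then $\neg\Box(\xi\to\rho(\sigma))$;

(c) if $\Diamond\xi$, $\Box(\varphi\to\Diamond\xi)$ and $\xi\rhd\varphi$, then $\varphi$ is *$\Sigma_1$-sound*: all its $\Sigma_1$ consequences are true.

*Proof.* Let $\rho(\sigma)$ say that $\sigma$ has a witness no greater than any proof of $\xi\to\rho(\sigma)$. If such a proof is smaller than every witness of $\sigma$, then $\Box\neg\rho(\sigma)$, hence $\Box\neg\xi$. So $\Diamond\xi$ excludes that case, which gives (a) and (b). For (c), if $\varphi$ had a false consequence $\sigma$, then $\rho(\sigma)$ would follow from $\varphi$ but not from $\xi$. ∎

**Waiting processes.** A *waiting process* is a primitive recursive process that is, at each time, at one *task* $(a,\beta)$. Here $a$ belongs to a finite set of labels, and the *bound* $\beta$ is a number or $\infty$. The sentence $\lambda_a$ says that the process eventually remains forever at one task with label $a$.

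At time $t$ the process first checks an interruption rule, specified in each application. If it is not interrupted, $\beta$ is finite, and $\mathrm{Clr}_1(\lambda_a,\beta)$ has a witness $\le t$, then it *completes* the task and passes to the next. The process and the $\lambda_a$ are defined together by the fixed point theorem. By Lemma 1, PA proves:

- **(W1)** For each $b$, provably the process does not remain forever at a task with bound $\le b$.
- **(W2)** If $\sigma\in\Sigma_1$ and $\lambda_a\to\sigma$ has a proof $\le p$, then provably $\sigma$ holds if the process completes, or remains forever at, a task $(a,\beta)$ with $\beta\ge p$.

## 3. Proof of Theorem B

In this section $\Gamma=\Sigma_2$.

### 3.1 From frames to realizations

Take a $\Sigma_2$-frame with a valuation. Add a least cluster $\{0\}$, with $\mathcal N(0)$ consisting of the singletons of the old worlds. For $y\ne0$, let $K_y$ be the greatest cluster $K$ with $y\in V(K)$.

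A *ticket* is a triple $e=(x,Z,m)$, where $Z$ belongs to some $\mathcal N(k)$, $x$ is $\preceq$-greatest in $Z$, and $m$ is a number. By simultaneous fixed points we define a primitive recursive process, sentences $\lambda_y$ and $\pi_e$, and sentences $\alpha_Z=\exists m\forall t\,\theta_Z(m,t)$ with $\theta_Z\in\Delta_0$.

The process starts in $\{0\}$. If it is in cluster $K$ at time $t$, it *jumps with ticket* $e=(x,Z,m)$ to the cluster of $x$ when

- $Z\subseteq V(K)$,
- $\theta_Z(m,t')$ holds for all $t'\le t$, and
- $t$ is a proof of $\neg(\pi_e\wedge\lambda_x)$.

The number of jumps is bounded. The sentence $\pi_e$ says that the last jump has ticket $e$. It is a Boolean combination of $\Sigma_1$ sentences.

If there is no jump, the *actual world* is $0$. Otherwise let $(x,Z,m)$ be the last ticket. For $y\preceq x$, let $t_y$ be the time at which the process first entered a cluster $>K_y$, and put
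$$b_y=t_y\ \text{ if }y\in Z,\qquad b_y=\min(m,t_y)\ \text{ otherwise}.$$
Call $y\preceq x$ *blocked* if $\neg\mathrm{Clr}_2(\lambda_y,b_y)$. Its *defect* is then the least $b$ with $\neg\mathrm{Clr}_2(\lambda_y,b)$. If nothing is blocked, the actual world is $x$. Otherwise it is the world of least defect among the $\preceq$-least blocked worlds, with ties broken in a fixed way. The sentence $\lambda_y$ says that $y$ is actual.

Finally, $\alpha_Z$ says that the actual world belongs to $U=\{k:Z\in\mathcal N(k)\}$. This can be expressed in $\Sigma_2$ form. Indeed $U$ is upward closed by (F3). So, if there is a jump, the actual world is in $U$ exactly when $x\in U$ and $\mathrm{Clr}_2(\lambda_y,b_y)$ holds for all $y\preceq x$ outside $U$.

**Lemma 3** (in PA). Assume $\lambda_k$. If $Z\in\mathcal N(k)$ and $x$ is greatest in $Z$, then some ticket $e$ satisfies $\Diamond(\pi_e\wedge\lambda_x)$ and $\Box(\pi_e\to\bigvee_{y\in Z}\lambda_y)$.

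*Proof.* Let $m$ witness $\alpha_Z$ and put $e=(x,Z,m)$. A large proof of $\neg(\pi_e\wedge\lambda_x)$ would make the process leave its final cluster, so there is no such proof. Under $\pi_e$, an actual world outside $Z$ is blocked with defect $\le m$. Lemma 1(a) provably excludes this. ∎

**Lemma 4** (in PA). Assume $\lambda_k$, where $k\neq0$. For every $p$ it is provable that the actual world belongs to some $Z'\in\mathcal N(k)$ such that $\mathrm{Clr}_2(\lambda_z,p)$ for all $z\in Z'$.

*Proof.* Let $K$ be the cluster of $k$, entered at time $t_0$ with ticket $e_0=(x_0,Z_0,m_0)$. For $Z\notin\mathcal N(k)$ the sentence $\alpha_Z$ is false. So we can choose $s\ge p,t_0$ such that, for all these $Z$ and all $m\le p$, some $t\le s$ falsifies $\theta_Z(m,t)$. This fact, the history up to time $s$, and $\neg(\pi_{e_0}\wedge\lambda_{x_0})$ are provable.

Now argue inside the box. Let $y$ be actual. By Lemma 1(a), if $y$ is blocked then its defect exceeds $s$, and so $b_y>s$.

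Suppose there is no jump after $s$. Then all $b_z\le s$, so $y$ is unblocked. This gives $\pi_{e_0}\wedge\lambda_{x_0}$, a contradiction. Hence the last jump, with ticket $(x,Z,m)$, occurs after $s$. It starts from a cluster $\ge K$, so $Z\subseteq V(K)$.

For $z\preceq x$ we have $t_z>s$ iff $K_z\ge K$ iff $z\in V(K)$. Since $y=x$ or $b_y>s$, we get $y\in V(K)$. Moreover,
$$z\preceq y\ \text{ and }\ b_z\ge p\quad\text{imply}\quad\mathrm{Clr}_2(\lambda_z,p).$$
Indeed, either $z$ is unblocked, or it is a least blocked world and its defect is at least that of $y$.

If $m>p$, choose $Z''\in\mathcal N(k)$ containing $y$ and put $Z'=Z''{\restriction}y$. If $m\le p$, then $Z\in\mathcal N(k)$ by the choice of $s$. In this case $y\in Z$, since otherwise $y$ is blocked with $b_y\le m\le s$. Put $Z'=Z{\restriction}y$. In both cases $b_z\ge p$ for all $z\in Z'$. ∎

Realize each variable by the disjunction of the $\lambda_y$ over the old worlds $y$ forcing it. We show by induction on $A$ that, for $k\ne0$, PA proves $\lambda_k\to A^*$ if $k\Vdash A$, and $\lambda_k\to\neg A^*$ otherwise. Only $\rhd$ needs attention. Argue in ${\sf PA}+\lambda_k$.

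Suppose $k\Vdash A\rhd B$ and $\Box(B^*\to\sigma)$ with $\sigma\in\Sigma_2$. Let $p$ bound proofs of $\lambda_z\to\sigma$ for all old $z\Vdash B$. Provably, if $A^*$ holds, the set $Z'$ of Lemma 4 contains a world forcing $A$, hence one forcing $B$. Then $\sigma$ holds by Lemma 1(b).

Suppose $k\nVdash A\rhd B$. By (F2), some $Z\in\mathcal N(k)$ has a greatest element forcing $A$ and no element forcing $B$. Lemma 3 gives a $\Sigma_2$ sentence $\neg\pi_e$ that follows from $B^*$ but not from $A^*$. This completes the induction.

In $\mathbb N$ the actual world is unblocked, by soundness of PA. A last jump would therefore make a refutable sentence $\pi_e\wedge\lambda_x$ true. So $\lambda_0$ is true, and every $\lambda_k$ is consistent by Lemma 3. Hence a formula that fails on a $\Sigma_2$-frame is not in $\Lambda_2$.

### 3.2 From realizations to frames

Suppose ${\sf PA}\nvdash A^*$. For each subformula $C\rhd D$ of $A$, write $\neg(C\rhd D)^*$ as $\exists z\,\eta(z)$ with $\eta\in\Pi_1$.

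A *type* is a truth assignment to the subformulas of $A$, together with a linear preorder on the $\rhd$-subformulas that it makes false. We identify a type with the sentence saying that the assignment is correct and that the preorder is the order of the least witnesses. PA proves that exactly one type holds.

Write $s\preceq t$ if the preorder of $s$ is the restriction of that of $t$ to a downward closed set. The types below a given type are linearly preordered. Witness comparison gives:

> (†) For each type $s$, the statement "the true type is $\succeq s$" is $\Sigma_2$.

Indeed, this statement says that certain least witnesses exist, occur in a given order, and precede all witnesses for the remaining subformulas.

For a type $k$, call a set $Z$ of types *$k$-closed* if the following holds. Whenever $C\rhd D$ is true in $k$ and $C$ is true in $y\in Z$, then $D$ is true in some $z\in Z$ with $z\preceq y$.

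A *point* is a complete consistent extension of PA. Its *$\Sigma_1$-part* is the set of its $\Sigma_1$ sentences. A $\Sigma_1$-part $\tau$ *sees* a point if that point contains every $\varphi$ with $\Box\varphi\in\tau$. Such a point contains $\tau$.

For a finite nonempty set $Z$ of sentences, let $\mathrm{Sep}(Z)$ be the following $\Sigma_1$ sentence: there are $\Sigma_2$ sentences $\delta_\varphi$ for $\varphi\in Z$, each provably equivalent to a $\Pi_2$ sentence, with $\Box(\varphi\to\delta_\varphi)$ and $\Box\neg\bigwedge_\varphi\delta_\varphi$.

**Lemma 5.** Let some point have type $k$ and $\Sigma_1$-part $\tau$.

(a) Suppose $\tau$ sees a point of type $y$ and $\Sigma_1$-part $\tau'$. Then there is a $k$-closed set $Z$ with greatest element $y$, all of whose members are types of points seen by $\tau$ with $\Sigma_1$-part $\tau'$.

(b) Suppose $C\rhd D$ is false in $k$. Then there are $y,\tau',Z$ as in (a) such that $C$ is true in $y$, $D$ is false throughout $Z$, and $\mathrm{Sep}(Z)\in\tau'\setminus\tau$.

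*Proof.* Take a model $M$ of the given point. Let $\mathfrak B$ be the Boolean algebra of all sentences in the sense of $M$, modulo provability in $M$. The standard sentences in any ultrafilter of $\mathfrak B$ form a point seen by $\tau$. Conversely, every point seen by $\tau$ extends to an ultrafilter.

For ultrafilters, write $Y'\le Y$ if every $\Sigma_2$ sentence of $M$ in $Y'$ is in $Y$. In that case $Y'$ and $Y$ agree on provably $\Delta_2$ sentences. By (†), the type of $Y'$ is also $\preceq$ that of $Y$. Let $Z(Y)$ be the set of types of ultrafilters $Y'\le Y$.

The set $Z(Y)$ is $k$-closed. Suppose that $M\models\varphi\rhd\psi$ and $\varphi\in Y'$. Then $\psi$ and the negations of the $\Sigma_2$ sentences outside $Y'$ have the finite intersection property. Hence $\psi\in Y''$ for some $Y''\le Y'$. This proves (a).

For (b), take a $\Sigma_2$ sentence $\sigma$ of $M$ that follows in $M$ from $D^*$ but not from $C^*$. Choose $Y\ni C^*\wedge\neg\sigma$ and put $Z=Z(Y)$. Then $D$ is false throughout $Z$. Also $M\models\neg\mathrm{Sep}(Z)$, since all the $\delta_\varphi$ would belong to $Y$.

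Put $S=\mathrm{Sep}(Z)$ and $S'=\mathrm{Sep}(\{t\wedge S:t\in Z\})$. PA proves $S'\to(\Box S\to S)$. Since $S'$ is $\Sigma_1$, formalized Löb's theorem gives $S'\to\Box S$, and hence $S'\to S$. Therefore $M\models\neg S'$.

Let $\Delta$ consist of the standard Boolean combinations $\delta$ of $\Sigma_1$ sentences such that $M\models\Box(t\wedge S\to\delta)$ for some $t\in Z$. As $M\models\neg S'$, some point contains $\Delta$. Let $\tau'$ be its $\Sigma_1$-part, and note that $S\in\tau'$. For each $t\in Z$, the sentence $t\wedge S$ and the Boolean combinations of $\Sigma_1$ sentences in that point have the finite intersection property in $\mathfrak B$. So $\tau$ sees a point of type $t$ with $\Sigma_1$-part $\tau'$. ∎

Build a tree whose nodes $K$ carry a $\Sigma_1$-part $\tau_K$ and a type $x_K$. The root comes from a point containing $\neg A^*$. The worlds of $K$ are the pairs $(K,t)$ such that $t\preceq x_K$ and some point has type $t$ and $\Sigma_1$-part $\tau_K$. They are preordered by their types. For each world $(K,k)$ and each $C\rhd D$ false in $k$, add a child of $K$ carrying the $\tau'$ and $y$ of Lemma 5(b).

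Along a branch the $\Sigma_1$-parts increase, and each step adds a new sentence $\mathrm{Sep}(Z)$. If there are $T$ types, the height is at most $2^T$, the branching is at most $T|A|$, and each cluster has at most $T$ worlds.

Let $V(K)$ consist of the worlds $(L,t)$ with $L>K$ such that $\tau_K$ sees a point of type $t$ and $\Sigma_1$-part $\tau_L$. Let $\mathcal N(K,k)$ consist of the nonempty $k$-closed subsets of $V(K)$ that lie in one cluster.

Lemma 5(a) gives $\bigcup\mathcal N(K,k)=V(K)$, and (F1) follows. Condition (F2) is immediate. Condition (F3) holds because a larger type makes fewer $\rhd$-formulas true. By induction, $(K,t)$ forces a subformula of $A$ iff $t$ makes it true. Here closedness handles the true $\rhd$-formulas and the chosen children handle the false ones.

Thus $A$ fails on a $\Sigma_2$-frame of computably bounded size. With §3.1, this proves Theorem B. ∎

## 4. Proof of Theorem A

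In this section $\Gamma=\Sigma_1$.

### 4.1 A counter program

A *counter automaton* has finitely many states $\ell$. Each has a nonempty set $S(\ell)$ of successors and a label inc $r$, dec $r$, zero $r$ or skip, where $r$ is a counter. A step executes the label and moves to a successor. A state labelled zero $r$ can be left only if $r=0$.

In a *faulty* run, any step may additionally increase any counters, and dec $r$ may leave $r=0$ unchanged. A test "if $r=0$ … otherwise dec $r$" is a skip state with two successors, labelled zero $r$ and dec $r$.

Let $P$ have counters $r_1,r_2$. The following automaton $Q$ has further counters $b,d,d',s$. To *move* $r$ to some counters means to decrement $r$ and increment each of them, repeatedly, until $r=0$.

1. In state $\alpha$, skip. Then increment $d$.
2. Move $d$ to $d'$ and $b$. Move $d'$ to $d$.
3. If $b=0$, go to 1. Otherwise decrement $b$.
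4. Simulate $P$ from its initial state. Before each step of $P$, go to 5 if $b=0$, and otherwise decrement $b$. After the step, increment $s$ zero, one or two times according as the step raised, preserved or lowered $r_1+r_2$. If $P$ halts, loop forever on a skip.
5. Move $r_1$, $r_2$ and $s$ to $b$. Go to 3.

Insert skips so that no two non-skip states are adjacent. Also arrange a path $\alpha^-\to\alpha\to\alpha^+$ with no other edges out of $\alpha^-$ or $\alpha$, and no other edges into $\alpha$ or $\alpha^+$. Call these three states *marked*. The exact run from $\alpha$ with zero counters is primitive recursive and, provably in PA, infinite.

**Lemma 6.** If $P$ does not halt, the exact run visits $\alpha$ infinitely often. If $P$ halts, there is a bound on the number of visits to marked states in all faulty runs from all configurations.

*Proof.* If $P$ does not halt, each exact pass through lines 3–5 lowers $b$ by one. So line 1 recurs.

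Suppose $P$ halts in $h$ steps. Even with faults, a completed move adds at least the old value of its source to each target. Thus $d$ strictly increases between visits to $\alpha$. After the $(h+1)$st visit, line 3 can only be reached with $b>h$, as we now check for repeated passes.

Consider a completed pass through lines 3–5 that starts with $b=\beta>h$. On reaching line 5 we have $b+s+r_1+r_2\ge\beta-1$. Equality requires that $s,r_1,r_2$ started at zero and that no fault affected these four counters. But then the simulation was exact with budget $\beta-1\ge h$, so it entered the infinite loop. Hence the sum is at least $\beta$, and the pass ends with $b\ge\beta$. So line 1 is never reached again. ∎

### 4.2 Words and the formula

The *letters* are the states of $Q$ and the *cells*. The cells are $\sharp$, and $r,\bar r$ for each counter $r$. Put $S(\sharp)=S(\bar r)=\{\sharp\}$ and $S(r)=\{r,\bar r\}$. Let $\mathrm{new}(\ell)=r$ if $\ell$ is labelled inc $r$, and $\mathrm{new}(\ell)=\sharp$ otherwise.

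The *forbidden words* are:

- $\bar r\,\sharp\,\bar r$;
- $\ell\,\bar r$, unless $\ell$ is labelled dec $r$;
- $\ell\,r$, if $\ell$ is labelled zero $r$;
- $\ell\,\ell'$, for states $\ell'\notin S(\ell)\cup\{\ell\}$.

Subwords need not be contiguous. A word is *clean* if it has no forbidden subword. A *configuration word* is a clean word $\ell a_1\cdots a_m$ consisting of a state and $m\ge1$ cells. For configuration words, write
$$\ell a_1\cdots a_m\ \Rightarrow\ \ell'\,\mathrm{new}(\ell)\,a'_1\cdots a'_m$$
when $\ell'\in S(\ell)$ and $a_i'\in S(a_i)$ for all $i$. A *derivation* is a $\Rightarrow$-sequence that starts from a word $\ell\,\sharp$.

Read the number of letters $r$ and $\bar r$ as the value of counter $r$. Then **every derivation yields a faulty run**. Indeed, increments are never consecutive, so any two cells other than $\sharp$ are separated by a $\sharp$. Cleanness therefore allows at most one $\bar r$, and only at a state dec $r$. It also forces the value zero at a state zero $r$.

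Conversely, the exact run yields an infinite derivation from $\alpha\,\sharp$: bar the leftmost $r$ whenever the state is dec $r$. That cell is not newly added, since the preceding state is a skip. In this derivation, no two barred letters lie in the same word or in consecutive words.

Take a variable $x$ and a variable $p_a$ for each letter $a$. For each forbidden word $w=w_1\cdots w_\nu$, take variables $y_{w,j}$ for $0<j<\nu$, and put $y_{w,0}=\bot$ and $y_{w,\nu}=x$. Let $E$ be the disjunction of all $p_a$, and let $C$ be their disjunction over cells. Let $\Theta$ be the conjunction of all instances of
$$\begin{aligned}
&p_a\to\Diamond x\wedge\neg(x\rhd E),&&(1)\\
&p_a\to\bigl(E\rhd\textstyle\bigvee_{a'\in S(a)}p_{a'}\bigr),&&(2)\\
&p_\ell\to(C\rhd p_{\mathrm{new}(\ell)}),&&(3)\\
&p_{w_j}\to\bigl(y_{w,j}\rhd(y_{w,j-1}\vee E)\bigr)\quad(1\le j\le\nu).&&(4)
\end{aligned}$$
Define
$$\Phi_P:=\Box\Theta\wedge\Diamond x\wedge(x\rhd p_\alpha)\wedge(x\rhd p_\sharp).$$

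### 4.3 If $P$ does not halt

Concatenate the exact derivation into an infinite word $a(0)a(1)\cdots$. Let $f(i)$ be the position of the descendant of position $i$ in the next word: the state goes to the state, and $a_j$ goes to $a'_j$. PA proves:

- $f$ is increasing, $f(i)>i$, and $a(f(i))\in S(a(i))$;
- if $a(i)$ is a state $\ell$, then $a(f(i)+1)=\mathrm{new}(\ell)$;
- $(\ast)$ if positions $i_1\le\dots\le i_\nu$ spell a forbidden word, then $f(i_1)<i_\nu$.

For $(\ast)$, note that the interval from a state to its descendant is a clean word followed by a successor state. For $\bar r\sharp\bar r$, use the spacing of the barred letters.

Define a waiting process that goes through the tasks $(a(i),\beta_i)$ for $i=0,1,\dots$. Here $T_i$ denotes the time at which it leaves position $i$, and
$$\beta_i=\max(\{0\}\cup\{T_k:f(k)\le i\}).$$
The process is interrupted if it is at some position $i$ and the current time is a proof of $\neg\lambda_x$. It then abandons the infinite word for good.

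After the interruption it treats each forbidden word $w$ in turn. It puts $m_\nu=i$ and lets $m_{j-1}$ be the greatest position $\le m_j$ that carries $w_j$, as long as such a position exists. It then goes through the tasks $(y_{w,j},T_{m_j})$ for those $0<j<\nu$ with $m_j$ defined, in increasing order of $j$. After the last word it passes to $(x,\infty)$.

Realize $p_a,y_{w,j},x$ by $\lambda_a,\lambda_{y_{w,j}},\lambda_x$. We omit the stars.

**PA proves $\Theta$.** Argue in PA. Suppose the process remains forever at position $i$, and put $a=a(i)$. Then $\Diamond x$, since there is no interruption. In particular, PA proves $E\to\Diamond x$.

For every sufficiently large $p$, provably the process is at $i$ at time $p$. So provably $T_k\ge p$ for $k\ge i$, and $\beta_{i'}\ge p$ for $i'\ge f(i)$, whenever these are defined. The $T_k$ with $k<i$ are known numbers. Hence by (W1), provably $E$ implies that the process remains at some position $i'\ge f(i)$.

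For (1), the task at $i$ is never completed. So there is a false $\sigma\in\Sigma_1$ such that $\lambda_a\to\sigma$ has a proof $\le\beta_i$. By (W2), $\Box(E\to\sigma)$. Lemma 2(c) gives $\neg(x\rhd E)$.

For (2), let $\sigma\in\Sigma_1$ follow from the disjunction, and let $p$ bound a proof of $\lambda_{a(f(i))}\to\sigma$. Provably, $E$ implies that the task at $f(i)$ is completed or final. By (W2), $E$ provably implies $\sigma$.

The argument for (3) is the same, using position $f(i)+1$. Since $f(i)$ carries a state, $C$ provably implies $i'\ge f(i)+1$.

For (4), let $a=w_j$ and let $\sigma\in\Sigma_1$ follow from $y_{w,j-1}\vee E$. Let $p$ bound proofs of $\sigma$ from each disjunct. Inside the box, assume $y_{w,j}$. Then the process was interrupted at some $i'\ge i$. Also $m_j\ge i$: this is clear for $j=\nu$, and follows from (W1) otherwise. There are two cases.

- If $f(i)<i'$, the task at $f(i)$ was completed, so $\sigma$ holds.
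- If $f(i)\ge i'$, then $j>1$. For otherwise the positions $i\le m_1\le\dots\le m_{\nu-1}$ would spell $w$, contradicting $(\ast)$. Now $m_{j-1}$ exists and is at least $i$. So the task $(y_{w,j-1},T_{m_{j-1}})$ was completed with bound $\ge p$, and again $\sigma$ holds.

This proves ${\sf PA}\vdash\Theta$.

**The remaining conjuncts are true.** By (W1) and soundness, in $\mathbb N$ the process never remains at a task with finite bound. An interruption would therefore make $\lambda_x$ both true and refutable. So there is no interruption, $\Diamond x$ is true, and every position is completed.

The bounds $\beta_i$ tend to infinity, and both $\alpha$ and $\sharp$ appear infinitely often. Thus all $\Sigma_1$ consequences of $p_\alpha$ and of $p_\sharp$ are true, hence provable. Therefore $\mathbb N\models\Phi_P^*$.

### 4.4 If $P$ halts

We use the following standard consequence of Friedman's embedding theorem [7, Chapters 12–14].

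**Fact.** Let $M\models{\sf PA}$ be countable and nonstandard, let $\theta$ be a sentence, and let $c,e\in M$. Suppose $M\models\exists z'<e\,\delta(c,z')$ whenever $\delta\in\Delta_0$ and ${\sf PA}+\theta\vdash\forall z\exists z'\,\delta(z,z')$. Then some initial segment $I$ of $M$ satisfies ${\sf PA}+\theta$, contains $c$ and omits $e$.

Suppose that a countable nonstandard $M\models{\sf PA}$ satisfies some realization of $\Phi_P$. Again we omit the stars. We will find derivations with arbitrarily many marked states, contradicting Lemma 6.

By (1) and Lemma 2(c), $p_\alpha$ and $p_\sharp$ are $\Sigma_1$-sound in $M$. Hence so is $E$. Write $\Sigma_1$ sentences in the form $\sigma=\exists z\,\delta(z)$ with $\delta\in\Delta_0$. Let $|\sigma|$ be the least witness in $M$, or $\infty$ if there is none. The definable function
$$g(c)=\max\bigl(\{c+1\}\cup\{|\sigma|:E\to\sigma\text{ has a proof}\le c\}\bigr)$$
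is total and monotone in $M$.

Fix a nonstandard $q\in M$ above a proof of $\Theta$. For each letter $a$, let $G_a(c)$ be the least $e>c$ with the following property: $\forall z\le c\,\exists z'<e\,\delta(z,z')$ holds for every $\delta\in\Delta_0$ such that $p_a\wedge\Theta\to\forall z\exists z'\delta$ has a proof $\le q$. This is a monotone partial function, $\Sigma_1$-definable from $q$. As in Lemma 1(a), PA proves for every $q$ that
$$\Box(p_a\wedge\Theta\to G_a\text{ is total}).\tag{5}$$

An *$a$-cut* is an initial segment $I\ni q$ of $M$ that satisfies ${\sf PA}+p_a+\Theta$. Every such cut also satisfies $\Box\Theta$. For $c\ge q$, say that a word $a_1\cdots a_m$

- *occurs at $c$* if there are $a_i$-cuts $I_1\subseteq\dots\subseteq I_m$ with $c\in I_1$ and $g(c)\notin I_m$;
- *fits at $c$* if $G_{a_m}(\cdots G_{a_1}(c)\cdots)$ is defined and at most $g(c)$.

Both properties pass to subwords. By the Fact, a word that fits at $c$ occurs at $c$. For a fixed word, fitting is definable in $M$.

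**Step 1. Every word that occurs is clean.**

Suppose a forbidden word $w$ occurs at $c$, through cuts $I_1\subseteq\dots\subseteq I_\nu$. As $g(c)\notin I_\nu$, there is a $\sigma$, false in $I_\nu$, such that $E\to\sigma$ has a proof $\le c$. Take $\rho=\rho(\sigma)$ from Lemma 2 with $\xi=x$.

By (1) and Lemma 2(a), $I_1\models\Box(E\to\rho)$. Provability persists to larger cuts. So (4) gives $I_j\models\Box(y_{w,j}\to\rho)$, by induction on $j$. For $j=\nu$ this contradicts Lemma 2(b), because $I_\nu\models\Diamond x$.

**Step 2. If a configuration word $u$ occurs at $c$, then some $u'$ with $u\Rightarrow u'$ fits at $g(c)$.**

For one of our cuts $I$, let $I[\varphi]$ be the downward closure in $M\cup\{\infty\}$ of
$$\{|\sigma|:\sigma\in I\text{ is a }\Sigma_1\text{ sentence and }I\models\Box(\varphi\to\sigma)\}.$$
It has three properties.

(i) It increases with $I$. If $I\models\varphi\rhd\psi$, then $I[\psi]\subseteq I[\varphi]$. This applies in particular when $\varphi$ logically implies $\psi$.

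(ii) $I[\varphi\vee\psi]$ equals $I[\varphi]$ or $I[\psi]$. Otherwise, take consequences $\exists z\,\delta_1$ of $\varphi$ and $\exists z\,\delta_2$ of $\psi$ whose least witnesses lie outside $I[\varphi\vee\psi]$. The sentence $\exists z(\delta_1\vee\delta_2)$ gives a contradiction.

(iii) If $\infty\notin I[p_a]$, then $I[p_a]$ is closed under $G_a$. To see this, let $\sigma=\exists z\,\delta(z)$ follow from $p_a$ in $I$. By (5), so does $\exists z\exists e\,(\delta(z)\wedge G_a(z)=e)$. Bound all the unbounded existential quantifiers of this sentence by one new variable. The least witness of the resulting sentence is at least $G_a(|\sigma|)$.

Let $I_0\subseteq\dots\subseteq I_m$ witness the occurrence of $u=\ell a_1\cdots a_m$, and put $J_i=I_i[E]$. These sets increase, $g(c)\in J_0$, and every element of $J_m$ is at most $g(g(c))$. By (2), (i) and (ii), there are $\ell'\in S(\ell)$ and $a_i'\in S(a_i)$ with
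$$J_0=I_0[p_{\ell'}],\qquad J_i=I_i[p_{a_i'}]\quad(1\le i\le m).$$
By (3) and (i),
$$J_0\subseteq I_0[p_{\mathrm{new}(\ell)}]\subseteq I_0[C]\subseteq I_1[p_{a_1'}]=J_1.$$
By (iii), the word $u'=\ell'\,\mathrm{new}(\ell)\,a_1'\cdots a_m'$ fits at $g(c)$. It is clean by Step 1, so $u\Rightarrow u'$.

The same argument with one cut shows that if a letter $a$ occurs at $c$, then some $a'\in S(a)$ fits at $g(c)$.

For the next two steps, fix any $c\ge q$ and put $c_j=g^j(c)$ for $j\in M$.

**Step 3. Let $\mathcal U$ be a set of configuration words closed under $\Rightarrow$. If a member of $\mathcal U$ occurs at $c_j$, then for every $j'\ge j$ in $M$ some member occurs at $c_{j'}$.**

By Higman's lemma, any set of words over a finite alphabet has finitely many subword-minimal members. So "some minimal member of $\mathcal U$ fits at $c_{j'}$" is a definable property of $j'$. By Step 2 it holds at $j+1$ and passes from $j'$ to $j'+1$. Apply induction in $M$.

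In the same way, the properties "some state occurs" and "$\sharp$ occurs" persist along the sequence.

**Step 4. Each $a\in\{\alpha,\sharp\}$ occurs at $c_j$ for unboundedly many $j\in M$.**

By (5) and $\Sigma_1$-soundness, $G_a$ is total in $M$. So there is an $a$-cut $I$ containing any given $c_j$. By (1), some $\Sigma_1$ consequence of $E$ in $I$ is unprovable in $I$, hence false in $I$. Therefore $g(z)\notin I$ for some $z\in I$ with $z\ge c_j$.

Choose $i\ge j$ with $c_i\le z<c_{i+1}$. Then $c_i\in I$ and $c_{i+2}\notin I$. So $a$ occurs at $c_i$ or at $c_{i+1}$.

**Step 5. Some word $\ell\,\sharp$ occurs somewhere.**

By Steps 3 and 4, some state $\ell$ and the letter $\sharp$ occur at a common $c$, through cuts $I$ and $K$ respectively. If $I\subseteq K$, we are done.

Otherwise take $c'\in I\setminus K$. The set $K[E]=K[p_\sharp]$ contains $g(c)$, is bounded by $g(c')$, and is closed under $G_\sharp$. By the Fact, some $\sharp$-cut contains $g(c)$ and omits $g(c')$. This cut includes $I$, so $\ell\,\sharp$ occurs at $c'$.

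**Conclusion.** Start the sequence $(c_j)$ at a number where some $\ell\,\sharp$ occurs. Let $\mathcal U_k$ be the set of last words of finite derivations with at least $k$ visits to marked states. Each $\mathcal U_k$ is closed under $\Rightarrow$. We show by induction on $k\in\omega$ that a member of $\mathcal U_k$ occurs at some $c_j$. This holds for $k=0$.

Assume it for $k$. By Steps 3 and 4, there is a $j$ such that some $u\in\mathcal U_k$ occurs at $c_j$ and $\alpha$ occurs at $c_{j+1}$. Step 2 gives $u\Rightarrow u'$ with $u'$ occurring at $c_{j+1}$. Let $\ell'$ be the state of $u'$. Cuts are linearly ordered, so $\ell'\alpha$ or $\alpha\ell'$ occurs at $c_{j+1}$. By Step 1, $\ell'$ is marked. Hence $u'\in\mathcal U_{k+1}$.

So there are faulty runs with arbitrarily many visits to marked states. This contradicts Lemma 6 and proves Theorem A. ∎

## 5. Proof of Theorem C

Fix $n\in\{1,2\}$ and a number $h$. We construct a structure $F$ that refutes a member of $\Lambda_n$ but validates every member with at most $h$ variables. This suffices, since the rules preserve validity on $F$.

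Let $m>4^h$ and $I=\{1,\dots,m,+,-\}$. The structure has three kinds of worlds.

*Leaves* are the worlds $e_i$ for $i\in I\cup\{0\}$. They have $\mathcal N(e_i)=\emptyset$.

*Middle worlds* are $y_1,\dots,y_m,u,v,x$. Put
$$D(y_j)=\{j\},\quad D(u)=I\setminus\{-\},\quad D(v)=I\setminus\{+\},\quad D(x)=I.$$
For a middle world $w$, let
$$\mathcal N(w)=\begin{cases}\{\{e_i\}:i\in I\setminus D(w)\}&\text{if }n=1,\\ \{\{e_0,e_i\}:i\in I\}\cup\{\{e_i\}:i\in D(w)\}&\text{if }n=2.\end{cases}$$

*Observers* are $k_0,\dots,k_m$. The family $\mathcal N(k_i)$ contains the singletons of all leaves, of all middle worlds except $x$, and of all $k_j$ with $j<i$. Its remaining members are $\{x,u\}$ if $i=0$, and $\{x,v\}$ and all $\{x,y_j\}$ with $j\ne i$ if $i>0$.

### 5.1 A member of $\Lambda_n$ that fails on $F$

Use $x$ and the $e_i$ also as variables, each true only at its namesake. For $i\in I$, let $s_i$ be $e_i\rhd\bot$ if $n=1$, and $\neg(e_i\rhd e_0)$ if $n=2$. Every realization of $s_i$ is equivalent to a $\Sigma_n$ sentence. A middle world $w$ forces $s_i$ iff $i\in D(w)$.

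With $i,j$ ranging over $1,\dots,m$, put
$$\begin{aligned}
Y_j&=s_j\wedge\textstyle\bigwedge_{i\ne j}\neg s_i,\\
H_0&=\Diamond x\wedge\bigl(x\rhd(s_+\wedge\neg s_-)\bigr),\\
H_i&=\Diamond H_{i-1}\wedge\Bigl(x\rhd\bigl((s_-\wedge\neg s_+)\vee\textstyle\bigvee_{j\ne i}Y_j\bigr)\Bigr).
\end{aligned}$$
Then $k_m\Vdash H_m$.

Given a realization, let $\eta_j$ say that $s_j$ has a witness smaller than every witness of the others among $s_1,\dots,s_m$. Let $\eta_+$ and $\eta_-$ be the two strict witness comparisons of $s_+$ and $s_-$. All these sentences are $\Sigma_n$. Hence, in PA, $H_0$ implies $\Box(x\to\eta_+)$, and $H_i$ implies $\Box(x\to\eta_-\vee\bigvee_{j\ne i}\eta_j)$.

These $m+1$ consequences of $x$ are jointly inconsistent, since $\eta_+$ excludes $\eta_-$ and at most one $\eta_j$ holds. Boxes persist under $\Diamond$, and $H_0$ implies $\Diamond x$. Therefore $\neg H_m\in\Lambda_n$.

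### 5.2 Members with at most $h$ variables hold on $F$

Fix a valuation of $h$ variables. Since $m>4^h$, there are $j\ne j'$ such that $y_j,y_{j'}$ agree on these variables, and so do $e_j,e_{j'}$. Swapping $j$ and $j'$ is then an automorphism of the submodel of middle worlds and leaves. So $y_j$ and $y_{j'}$ force the same formulas.

As $\{x,y_{j'}\}\in\mathcal N(k_j)$, adding $\{x,y_j\}$ to $\mathcal N(k_j)$ changes no truth value. Call the resulting structure $F'$ and put $y_*=y_j$. In $F'$ we have $\{x,y_*\}\in\mathcal N(k_i)$ for all $i>0$. It remains to show that $F'$ validates $\Lambda_n$.

**The case $n=2$.** Form a frame with clusters $\{k_m\}<\dots<\{k_0\}$. Above $\{k_0\}$ put $m+1$ incomparable clusters, which are copies of the chains
$$y_*\prec u\prec x\qquad\text{and}\qquad y_i\prec v\prec x\quad(1\le i\le m).$$
Above each of these put a cluster of copies of all the leaves, all $\preceq$-equivalent.

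Give a copy of a middle world $w$ the copy of $\mathcal N(w)$ in the leaf cluster above it. Give $k_i$ all copies, within single clusters, of members of $\mathcal N(k_i)$. Then $k_i$ sees every world above it when $i>0$, and $k_0$ sees all of them except some copies of $x$. Also $D$ increases along each chain. So (F1)–(F3) hold.

The projection onto $F'$ maps each family $\mathcal N$ onto the corresponding family, so it preserves forcing. Now apply Theorem B.

**The case $n=1$.** Add a root $0$ whose family consists of all singletons of old worlds. We define a waiting process, labelled by worlds, that starts at $(0,\infty)$. Each set $Z$ has a *plan*, which is a list of tasks with parameters $t'\le t$:

| $Z$ | plan |
|---|---|
| $\{z\}$ | $(z,\infty)$ |
| $\{x,u\}$ | $(y_*,t'),\ (u,t),\ (x,\infty)$ |
| $\{x,y_i\}$ | $(y_i,t),\ (v,t'),\ (x,\infty)$ |
| $\{x,v\}$ | $(v,t),\ (x,\infty)$ |

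Let $\mathrm{top}\,Z$ be the last label of the plan. Let $\pi_{Z,t'}$ be the $\Pi_1$ sentence saying: after time $t'$ there is at most one interruption, and any such interruption starts the plan for $Z$.

Suppose that at time $t$ the current label is $w$ and the latest interruption was at time $t'$, with $t'=0$ if there was none. If $t$ proves $\neg(\pi_{Z,t'}\wedge\lambda_{\mathrm{top}Z})$ for some $Z\in\mathcal N(w)$, the process is interrupted and starts the plan for $Z$. The number of interruptions is bounded, so PA proves that exactly one $\lambda_w$ holds.

Argue in ${\sf PA}+\lambda_w$, and let $t'$ be the time of the last interruption.

(a) For each $Z\in\mathcal N(w)$ we have $\Diamond(\pi_{Z,t'}\wedge\lambda_{\mathrm{top}Z})$. Otherwise there would be another interruption.

(b) If $w\ne0$, then for each $p$, provably there is an interruption after time $p$. For without one, (W1) would make the sentence refuted at time $t'$ true. By (W1) again, $\pi_{Z,t'}$ provably implies that the final label is in $Z$.

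(c) If $w\ne0$, then for each $p$, provably the final label $z$ lies in some $Z\in\mathcal N(w)$ whose other members label completed tasks with bounds $\ge p$.

To prove (c), use (b). If $w$ is a leaf or a middle world, then $\{z\}\in\mathcal N(w)$, because the families $\mathcal N$ decrease along each plan. The same singleton works if $w=k_i$ and $z\ne x$. Suppose $w=k_i$ and $z=x$. Then the last plan is the plan for a pair, started after time $p$ from some $k_{i'}$ with $i'\le i$. If $i'=i$, use that pair. If $i'<i$, both parameters of that plan exceed $p$, and the plan contains $y_*$ or $v$. Since $i>0$, we can use $\{x,y_*\}$ or $\{x,v\}$.

Given a valuation, realize the variables by disjunctions of the $\lambda_w$. The induction of §3.1 now applies. If $w\Vdash A\rhd B$, use (c) and (W2). If $w\nVdash A\rhd B$, some $Z\in\mathcal N(w)$ contains no world forcing $B$ and has $\mathrm{top}\,Z\Vdash A$; pass to a singleton if necessary. By (a) and (b), $\neg\pi_{Z,t'}$ follows from $B^*$ but not from $A^*$.

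In $\mathbb N$, a last interruption would make a refutable sentence true. So $\lambda_0$ is true, and each $\lambda_w$ is consistent by (a). Hence $F'$ validates $\Lambda_1$. This proves Theorem C. ∎

## References

1. A. Berarducci, The interpretability logic of Peano arithmetic, *J. Symbolic Logic* 55 (1990).
2. S. Demri and R. Lazić, LTL with the freeze quantifier and register automata, *ACM Trans. Comput. Logic* 10 (2009).
3. D. Guaspari, Partially conservative extensions of arithmetic, *Trans. Amer. Math. Soc.* 254 (1979).
4. P. Hájek and F. Montagna, The logic of Π₁-conservativity, *Arch. Math. Logic* 30 (1990).
5. C. Hampson and A. Kurucz, Undecidable propositional bimodal logics and one-variable first-order linear temporal logics with counting, arXiv:1407.1386.
6. K. N. Ignatiev, *Partial conservativity and modal logics*, ITLI Prepublication X-91-04, University of Amsterdam, 1991.
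7. R. Kaye, *Models of Peano Arithmetic*, Oxford University Press, 1991.
8. H. Kogure and T. Kurahashi, A variety of partially conservative sentences, arXiv:2412.08208.
9. T. Kurahashi, Y. Okawa, V. Yu. Shavrukov and A. Visser, On Guaspari's problem about partially conservative sentences, *Ann. Pure Appl. Logic* 173 (2022).
10. P. Lindström, *Aspects of Incompleteness*, Lecture Notes in Logic 10, 2nd ed., 2003.
11. R. Mayr, Undecidable problems in unreliable computations, *Theoret. Comput. Sci.* 297 (2003).
12. M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967 (undecidability of halting for two-counter machines).
13. Y. Okawa, Unary interpretability logics for sublogics of the interpretability logic IL, arXiv:2206.03677.
14. J. Ouaknine and J. Worrell, On metric temporal logic and faulty Turing machines, *FoSSaCS* 2006.
15. V. Yu. Shavrukov, *The logic of relative interpretability over Peano arithmetic* (in Russian), preprint, Steklov Mathematical Institute, 1988.
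16. R. M. Solovay, Provability interpretations of modal logic, *Israel J. Math.* 25 (1976).
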